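# ON SINGLY COGENERATED COTORSION THEORIES AND LARGE CARDINALS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that Vopěnka's principle does not decide whether every cotorsion theory of abelian groups is cogenerated by a single group. There is a class forcing which preserves this principle, as well as all supercompact and extendible cardinals, after which the cotorsion theory of Whitehead groups is not singly cogenerated. Neither is any of the theories strictly between it and the classical one, and these form a proper class. The main step is to obtain ladder system uniformization on a stationary subset of every Mahlo cardinal without losing the large cardinals.

## INTRODUCTION

A *cotorsion theory*, in the sense of Salce [21], is a pair $(\mathcal F,\mathcal C)$ of classes of abelian groups, or of modules, with $\mathcal C=\mathcal F^\perp$ and $\mathcal F={}^\perp\mathcal C$. Here $\perp$ refers to the vanishing of $\mathrm{Ext}=\mathrm{Ext}^1$. The theory is *cogenerated* by $A$ if $\mathcal C=A^\perp$, and it is *generated* by $C$ if $\mathcal F={}^\perp C$. (Many recent papers interchange the two words.) Theories are ordered by inclusion of their second components. The *classical* theory is the one cogenerated by $\mathbb Q$. The *Whitehead theory* is the one generated by $\mathbb Z$; its first component is the class of Whitehead groups.

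Göbel, Shelah and Wallutis [16] embedded every poset into the lattice of singly cogenerated theories, and they recorded the open problem whether there are any other theories. The problem matters because single cogeneration is the hypothesis under which Eklof and Trlifaj [11] construct approximations. Eklof and Shelah [8] found a model of set theory in which the Whitehead theory is not singly cogenerated. Together with Trlifaj [9] they extended this to all theories generated by a group which is not cotorsion. Their uniformization principle produces almost free, non–free groups of arbitrarily large size, so it excludes strongly compact cardinals.

In the opposite direction, Cox [3] showed that all cotorsion theories of abelian groups are singly cogenerated if Vopěnka's principle (VP) holds and, in addition, $\diamondsuit$ holds on every stationary set. Recall that VP says that in each proper class of structures of one signature some member embeds elementarily into another. For the parallel question on torsion theories no extra hypothesis is needed: VP is equivalent to the statement that every torsion class is singly generated [4]. Moreover, a proper class of supercompact cardinals already makes the Whitehead groups a Kaplansky class [3]. All this suggests that sufficiently large cardinals settle the problem outright. We shall see that even VP does not.

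**Main Theorem 3.1.** *Let $\chi$ be an infinite cardinal and suppose that there is a proper class of Mahlo cardinals. Then there is a class forcing extension $V[G]$, satisfying ZFC and having no new subsets of $\chi$, with the following properties.*

(a) *Every supercompact or extendible cardinal above $\chi$ remains so. If VP holds in $V$, then it holds in $V[G]$.*

(b) *Every Mahlo cardinal above $\chi$ has a stationary subset carrying a ladder system with the uniformization property for $\chi$ colours.*

(c) *The theory generated by a group $C$ with $|C|\le\chi$ is singly cogenerated if and only if $C$ is cotorsion.*

(d) *The theories which are strictly above the classical theory and less than or equal to the Whitehead theory form a proper class. None of them is singly cogenerated.*

(e) *Over every ring of cardinality at most $\chi$ which is not right perfect, some cotorsion theory of right modules is not singly cogenerated.*

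Hence the problem from [16] is independent of ZFC + VP, provided this theory is consistent. In particular, the diamond hypothesis in Cox's theorem cannot be omitted. Some bound on $|C|$ is necessary in (c), as we show in Proposition 3.8.

The algebra is done in §1, where (c), (d) and (e) are derived from (b) by the method of [7] and [9]. In §2 we force uniformization at a single inaccessible cardinal $\lambda$. Forcings of this kind, and the trees of conditions used to analyse them, are due to Shelah (see [22], [7]). The usual stationary set is non–reflecting, which is impossible above a strongly compact cardinal. Instead we admit *every* uniformizable ladder system as an initial segment of the generic one. A system which has been completed at one cardinal can then serve as a condition at a larger one. (For the failure of $\diamondsuit$ on a reflecting subset of $\aleph_{\omega+1}$ see Gitik and Rinot [14].)

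A second difficulty appears when many cardinals $\lambda$ are treated together. Let $\kappa$ be strongly compact and let $\nu>\kappa$ be the supremum of an increasing $\kappa$–sequence of them. A $\kappa$–complete uniform ultraproduct of the corresponding ladder systems is again uniformizable. Under GCH it lives on an ordinal of cofinality $\nu^+$, where Shelah's diamond theorem [23] applies. So the ultraproduct of our stationary sets must not be stationary. This asks for a failure of tight stationarity in the sense of Foreman and Magidor [12]; compare [5]. In §3 we therefore add further coordinates, at singular cardinals, which witness this failure. They make it possible to construct master conditions, although our forcings are not directed closed. The use of a dense class of master conditions to preserve VP follows Brooke-Taylor [2].

## 1. Ladder systems and cotorsion theories

We fix an infinite cardinal $\chi$ for the whole paper.

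**Definition 1.1.** A *ladder system* $s$ is a function on a set of ordinals of cofinality $\omega$ whose value $s_\delta$ at $\delta$ is a strictly increasing $\omega$–sequence with supremum $\delta$. We write $s\restriction\beta$ for its restriction to the ordinals below $\beta$. A *colouring* $c$ assigns to each $\delta\in\operatorname{dom}s$ a function $c_\delta:\omega\to\chi$. A function $f$ *uniformizes $c$ at $\delta$* if $f(s_\delta(n))=c_\delta(n)$ for almost all $n$. The system $s$ is *uniformizable* if for each colouring there is a single $f$ which uniformizes it at every $\delta\in\operatorname{dom}s$.

Let $U(\chi)$ be the statement that, for arbitrarily large regular $\lambda$, some stationary subset of $\lambda$ is the domain of a uniformizable ladder system.

**Construction 1.2.** Let $R$ be a ring and let $F$ be a countably presented flat module. Write $F$ as the direct limit of maps $a_n:P_n\to P_{n+1}$ $(n\in\omega)$ between finitely generated free modules. Let $\lambda>|R|+\chi$ be regular and let $s$ be a ladder system on $S\subseteq\lambda$.

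Let $L$ be the direct sum of copies of $P_n$ with embeddings $x_{\delta,n}$ and $y_{\alpha,n}$ $(\delta\in S,\ \alpha<\lambda,\ n\in\omega)$. Put
$$r_{\delta,n}=x_{\delta,n}-x_{\delta,n+1}a_n-y_{s_\delta(n),n}:P_n\longrightarrow L.$$
These maps combine to a monomorphism from $K=\bigoplus_{\delta,n}P_n$ into $L$, as one sees by looking at the first non–zero component for each $\delta$. Let $A$ be its cokernel. For $\beta<\lambda$ let $A_\beta\subseteq A$ be generated by the images of all $x_{\delta,n}$ and $y_{\alpha,n}$ with $\delta,\alpha<\beta$. This is a $\lambda$–filtration of $A$.

**Lemma 1.3.** *If $\delta\in S$, then $F$ is a direct summand of $A/A_\delta$. If $s$ is uniformizable, then $\mathrm{Ext}(A,C)=0$ for all modules $C$ with $|C|\le\chi$.*

*Proof.* Modulo $A_\delta$ the relations $r_{\delta,n}$ become $x_{\delta,n}=x_{\delta,n+1}a_n$. They present $F$, and the $x_{\delta,n}$ occur in no other relation. This gives the first assertion.

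For the second one let maps $c_{\delta,n}:P_n\to C$ be given. We need $\psi:L\to C$ with $\psi r_{\delta,n}=c_{\delta,n}$. The disjoint union of the sets $\mathrm{Hom}(P_n,C)$ has cardinality at most $\chi$, so there is a function $f$ with $f(s_\delta(n))=c_{\delta,n}$ for all $n\ge n_\delta$, say. Put $\psi y_{\alpha,n}=-f(\alpha)$ if $f(\alpha)$ lies in the $n$th of these sets, and $\psi y_{\alpha,n}=0$ otherwise. Put $\psi x_{\delta,n}=0$ for $n\ge n_\delta$. The finitely many remaining equations at $\delta$ determine $\psi x_{\delta,n}$ for $n<n_\delta$ by downward recursion. □

**Proposition 1.4.** *Assume $U(\chi)$. Let $(\mathcal F,\mathcal C)$ be a singly cogenerated theory with ${}^\perp C\subseteq\mathcal F$ for some module $C$ of cardinality at most $\chi$. Then $\mathcal F$ contains every countably presented flat module $F$.*

*Proof.* We use the following consequence of [24, Theorems 6 and 10]. There is an infinite cardinal $\rho$ such that every $A\in\mathcal F$ has a family of submodules $B$ with $A/B\in\mathcal F$ which is closed under arbitrary sums, and whose members of cardinality at most $\rho$ cover $A$.

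Choose $\lambda>\rho+|R|+\chi$ and $s$ by $U(\chi)$, and let $A$ be as in 1.2. Then $A\in\mathcal F$ by Lemma 1.3. So $A$ has a $\lambda$–filtration by members of the above family. It agrees with $(A_\beta)_{\beta<\lambda}$ on a closed unbounded set, and hence $A/A_\delta\in\mathcal F$ for some $\delta\in S$. By Lemma 1.3 we get $F\in\mathcal F$. □

The next observation holds in ZFC. For the maximal theory it is due to Göbel and Trlifaj [17].

**Proposition 1.5.** *If a theory $(\mathcal F,\mathcal C)$ of abelian groups is strictly above the classical one, then a proper class of theories lies between the two.*

*Proof.* Choose $C\in\mathcal C$ which is not cotorsion. We first show that $\mathcal C\cap H^\perp$ contains such a group whenever $H$ is $\aleph_1$–free.

Write $H=L/K$ with $L$ free, and let $J$ be the set of countable direct summands of $L$. Let $C'$ be the reduced power of $C$ modulo the countably complete filter on $J$ generated by the sets $\{Y\mid x\in Y\}$ $(x\in L)$. As a quotient of $C^J$ the group $C'$ belongs to $\mathcal C$. A countable system of equations over $C$ which is solvable in $C'$ is solvable in $C$. Hence $\mathrm{Ext}(\mathbb Q,C')\neq0$.

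A map $\varphi:K\to C'$ lifts to a family of maps $\varphi_Y:K\to C$ $(Y\in J)$. Since $Y/(K\cap Y)$ is free, $\varphi_Y\restriction(K\cap Y)$ extends to a map $\psi_Y:L\to C$. The family $(\psi_Y)$ induces an extension of $\varphi$. Thus $C'\in H^\perp$.

So the theories with second component $\mathcal C\cap H^\perp$, for $\aleph_1$–free $H$, are strictly above the classical one. Suppose that a set of groups $H_i$ yields all of them. Then $\mathcal C\cap(\bigoplus H_i)^\perp$ contains a group $C'$ which is not cotorsion, and $\mathrm{Ext}(H,C')=0$ for every $\aleph_1$–free $H$. This contradicts the theorem of Göbel and Prelle [15] that $C'$ is cotorsion if $\mathrm{Ext}(\mathbb Z^\kappa,C')=0$ for all $\kappa$. □

**Theorem 1.6.** *The principle $U(\chi)$ implies assertions* (c), (d) *and* (e) *of the Main Theorem.*

*Proof.* A theory generated by a cotorsion group is singly cogenerated by [10]. The converse in (c), and the last assertion of (d), follow from Proposition 1.4 with $F=\mathbb Q$. The first assertion of (d) follows from Proposition 1.5.

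If $R$ is not right perfect, then by Bass's theorem there is a non–split exact sequence $0\to R^{(\omega)}\to R^{(\omega)}\to F\to0$ with $F$ flat. By Proposition 1.4 the theory generated by $R^{(\omega)}$ is not singly cogenerated. □

## 2. A uniformizable ladder system on an inaccessible cardinal

We begin with two ways of obtaining uniformizable systems.

**Lemma 2.1.** *Let $s$ be a ladder system.*

(i) *Let $Z$ be a set of ordinals disjoint from $\operatorname{dom}s$, with $\operatorname{dom}s\subseteq\sup Z$, which contains all its limit points of cofinality $\omega$ below $\sup Z$. If $s\restriction\beta$ is uniformizable for each $\beta\in Z$, then so is $s$.*

(ii) *If $\operatorname{dom}s$ has a largest element $\delta$ and $s\restriction\delta$ is uniformizable, then so is $s$.*

*Proof.* (i) Given a colouring, use a function which works for $s\restriction\beta$ on the interval $[\sup(Z\cap\beta),\beta)$, for each $\beta\in Z$. These intervals are disjoint. Every $\delta\in\operatorname{dom}s$ lies in one of them together with a tail of its ladder.

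(ii) Take a function which works below $\delta$ and correct it on $s_\delta$. Any other ladder meets $s_\delta$ in a finite set. □

For the rest of this section $\lambda>\chi$ is inaccessible, and *small* means of cardinality less than $\lambda$.

**Construction 2.2.** A *$\lambda$–iteration* of length $\varepsilon$ consists of posets $Q_\xi$ $(\xi\le\varepsilon)$ and $Q_\xi$–names $\dot c^\xi$ $(\xi<\varepsilon)$ for functions $\lambda\times\omega\to\chi$, regarded as colourings. The members of $Q_\xi$ are the triples $p=(\alpha,s,(f_\zeta)_{\zeta\in b})$ such that

(i) $\alpha<\lambda$, and $s$ is a uniformizable ladder system with $\operatorname{dom}s\subseteq\alpha+1$;

(ii) $b\subseteq\xi$ is small, and $f_\zeta:\alpha_\zeta\to\chi$ for some $\alpha_\zeta\le\alpha$ $(\zeta\in b)$;

(iii) for $\zeta\in b$, the triple $p\restriction\zeta=(\alpha,s,(f_\eta)_{\eta\in b\cap\zeta})$ belongs to $Q_\zeta$ and forces that $f_\zeta$ uniformizes $\dot c^\zeta$ at every $\delta\in\operatorname{dom}s$ with $\delta\le\alpha_\zeta$.

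We call $\alpha$ the *height* and $b$ the *support* of $p$. We let $p'\le p$ if $\alpha'\ge\alpha$, $s'\restriction(\alpha+1)=s$, $b'\supseteq b$, and $f'_\zeta\supseteq f_\zeta$ for $\zeta\in b$.

If $q\le p\restriction\xi$ in $Q_\xi$, then adjoining to $q$ the functions $f_\zeta$ $(\zeta\ge\xi)$ of $p$ gives a common extension $q\wedge p$. Thus $Q_\xi$ is a complete suborder of $Q_\varepsilon$. Two conditions with the same $(\alpha,s)$ which agree on the intersection of their supports are compatible. So $Q_\varepsilon$ has the $\lambda^+$–chain condition by the $\Delta$–Lemma.

A condition is *flat* if $\alpha\notin\operatorname{dom}s$ and $\alpha_\zeta=\alpha$ for all $\zeta\in b$. A flat condition can be *padded* to a flat condition of any greater height: keep $s$ and extend each $f_\zeta$ by zeros. The *union* of a directed set of conditions is formed coordinatewise; its height is the supremum of the heights. A decreasing chain is *continuous* if its terms at limit indices are the unions of the preceding terms.

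**Lemma 2.3.** *Let $D$ be a small directed set of flat conditions such that the union $s$ of their ladder systems is uniformizable. Then the union of $D$ is a flat condition below all members of $D$. This applies, in particular, to every small continuous chain of flat conditions.*

*Proof.* Let $p$ be the union. By directedness, each of its functions is defined exactly on the height of $p$, which is not in $\operatorname{dom}s$. Suppose inductively that $p\restriction\zeta$ is a condition. It extends $q\restriction\zeta$ for all $q\in D$. If $\zeta$ is in the support and $\delta\in\operatorname{dom}s$, then some $q\in D$ has height above $\delta$ and has $\zeta$ in its support. So (iii) holds at $\zeta$. For a continuous chain, apply Lemma 2.1(i) to the set of heights. □

To see that the generic system has stationary domain we must prepare for all possible colours of a future ladder. Put $X={}^\omega\chi$.

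**Definition 2.4.** Let $a$ be a small set of ordinals. A family $(p_t)_{t\in{}^aX}$ in $Q_\varepsilon$ is *coherent* if, for all $\xi\le\varepsilon$, the condition $p_t\restriction\xi$ depends only on $t\restriction(a\cap\xi)$.

Such a family is small, and all its members have the same height and the same ladder system.

**Lemma 2.5.** *Let $(p_t)$ be coherent and let $D\subseteq Q_\varepsilon$ be dense and open. Then there is a coherent family of flat conditions $q_t\le p_t$ in $D$. Moreover, $Q_\varepsilon$ adds no sequences of ordinals of length less than $\lambda$.*

*Proof.* We use induction on $\varepsilon$, and first treat $D=Q_\varepsilon$. For $\varepsilon=0$ we only need to increase the height by one.

Let $\varepsilon=\zeta+1$. By the induction hypothesis we can choose coherent families of flat conditions
$$p_t\restriction\zeta\ge q^0_t\ge q^1_t\ge\cdots$$
in $Q_\zeta$ such that $q_t^{n+1}$ decides $\dot c^\zeta$ below the height of $q_t^n$. Their union $q'_t$ is flat, of height $\alpha$ say, and decides $\dot c^\zeta$ below $\alpha$. Its ladder system is uniformizable, so some $g_t:\alpha\to\chi$ uniformizes the decided colouring. We choose $g_t$ depending only on $q'_t$.

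If $p_t$ has a function $f_\zeta$, overwrite $g_t$ by $f_\zeta$ on $\alpha_\zeta$. The result still uniformizes the colouring: at $\delta\le\alpha_\zeta$ by 2.2(iii), and at $\delta>\alpha_\zeta$ because a tail of the ladder is unaffected. Adjoin it to $q'_t$ to obtain $q_t$.

Let $\varepsilon$ be a limit ordinal. If the supports of all $p_t$ have a common bound below $\varepsilon$, the induction hypothesis applies. Otherwise there is a small continuous increasing sequence $(\varepsilon_i)$ cofinal in $\varepsilon$. We build continuous chains of flat conditions $q^i_t\le p_t\restriction\varepsilon_i$ in $Q_{\varepsilon_i}$, coherent for each $i$. At a successor step we apply the induction hypothesis to the family $q^i_t\wedge(p_t\restriction\varepsilon_{i+1})$. At limit steps, and at the end, we use Lemma 2.3.

Now let $D$ be arbitrary. Fix one index $u$ and choose $r\le p_u$ in $D$. For each $t$ let $\xi_t$ be the first ordinal below $\varepsilon$ at which $t$ and $u$ differ, or $\xi_t=\varepsilon$ if there is none. Put $p'_t=(r\restriction\xi_t)\wedge p_t$, so that $p'_u=r$.

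This family is coherent. Indeed, suppose that $t$ and $t'$ agree below $\xi$. Then either $\xi_t=\xi_{t'}<\xi$, or both ordinals are at least $\xi$ and $p'_t\restriction\xi=r\restriction\xi=p'_{t'}\restriction\xi$. Make the family flat and repeat the step for every $u$, taking unions at limits.

Finally, the case $a=\emptyset$ and Lemma 2.3 show that any small family of dense open sets has dense intersection. □

**Proposition 2.6.** *In an extension by a $\lambda$–iteration, the domain of the generic ladder system is stationary in $\lambda$.*

*Proof.* Let $p$ force that $\dot C$ is closed and unbounded in $\lambda$. We construct small sets $a_n\subseteq\varepsilon$ and coherent families $(p^n_t)_{t\in{}^{a_n}X}$ of flat conditions of height $\alpha_n$. We also write $p^n_t$ for $p^n_{t\restriction a_n}$. Start with $a_0=\emptyset$ and a flat extension of $p$.

Given stage $n$, let $a_{n+1}$ be the union of $a_n$ and all the supports of the $p^n_t$. For $t\in{}^{a_{n+1}}X$, extend $p^n_t$ to height $\alpha_n+1$ by putting
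$$f_\zeta(\alpha_n)=t(\zeta)(n)$$
for each $\zeta$ in its support. This is a coherent family. By Lemma 2.5 extend it to $(p^{n+1}_t)$ so that each member forces $\dot C\cap(\alpha_n,\alpha_{n+1})\ne\emptyset$.

Let $\delta=\sup\alpha_n$ and $a=\bigcup a_n$. Let $s^*$ be the union of the ladder systems of these conditions, together with the ladder $s^*_\delta=(\alpha_n)_{n\in\omega}$. It is uniformizable by Lemma 2.1.

For $t\in{}^aX$ and $\zeta\in a$, let $f^t_\zeta$ be the union of the functions with index $\zeta$ in the $p_t^n$, if there are any. It depends only on the values of $t$ up to and including $\zeta$. It has domain $\delta$, and $f^t_\zeta(\alpha_n)=t(\zeta)(n)$ for almost all $n$.

Enumerate $a$ increasingly as $(\zeta_i)_{i<\ell}$ and put $\varepsilon_i=\sup_{k<i}(\zeta_k+1)$. We choose the values of $t$ recursively, together with a continuous chain of flat conditions $q_i\in Q_{\varepsilon_i}$ $(i\le\ell)$ such that $q_i\le p^n_t\restriction\varepsilon_i$ for all $n$. Begin with $q_0=(\delta+1,s^*,\emptyset)$.

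Given $q_i$, choose $q'\le q_i$ in $Q_{\zeta_i}$ which decides $\dot c^{\zeta_i}_\delta$, and let $t(\zeta_i)$ be the decided value. Since the supports lie in $a$, we have $q'\le p^n_t\restriction\zeta_i$ for all $n$. So, if $f^t_{\zeta_i}$ exists, $q'$ forces that it uniformizes $\dot c^{\zeta_i}$ below $\delta$. By the choice of $t(\zeta_i)$ the same is forced at $\delta$. Adjoin this function to $q'$ if it exists, and extend the result to a flat condition $q_{i+1}$.

The final condition $q_\ell$ extends every $p^n_t$. Hence it forces $\delta\in\dot C$, and $\delta$ is in the domain of its ladder system. □

**Theorem 2.7.** *There is a poset $Q(\lambda)$, definable from $\lambda$ and $\chi$ and isomorphic to the last term of a $\lambda$–iteration, which forces that the generic ladder system is uniformizable and has stationary domain.*

*Proof.* We arrange the coordinates in $\lambda^+$ blocks. Each block has one coordinate for each nice name of a function $\lambda\times\omega\to\chi$ over the poset built from the earlier blocks, and it is indexed by these names. Requirement 2.2(iii) for such a coordinate involves only the earlier blocks. Thus no ordering of a block is needed to define $Q(\lambda)$, and any well–orderings of the blocks turn it into a $\lambda$–iteration.

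By the chain condition every colouring in the extension has a name which occurs in some block. The successor step in the proof of Lemma 2.5 shows that its coordinate can be added to the support of any condition. Flat conditions of arbitrarily large height are dense, so the generic function at this coordinate uniformizes the colouring everywhere. Stationarity is Proposition 2.6. □

## 3. Uniformization in the presence of large cardinals

We now assume that there is a proper class of Mahlo cardinals; this follows from VP. In view of Theorem 1.6, what remains of the Main Theorem is the following.

**Main Theorem 3.1,** (a) and (b). *There is a class forcing which preserves ZFC and adds no subsets of $\chi$, which preserves VP and all supercompact and extendible cardinals above $\chi$, and after which every Mahlo cardinal above $\chi$ has a stationary subset carrying a uniformizable ladder system.*

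Let $M$ be the class of Mahlo cardinals above $\chi$. Let $N$ be the class of singular limit points of $M$ of uncountable cofinality. Write $\xi^*$ for the least inaccessible cardinal above $\xi$. A set of ordinals is *Easton* if its intersection with each inaccessible cardinal is bounded in that cardinal. A *height function* $h$ assigns an ordinal $h(\lambda)<\lambda$ to each $\lambda\in M$, in such a way that its support $\{\lambda\mid h(\lambda)>0\}$ is an Easton set. All these notions refer to the ground model $V$.

For $\nu\in N$, the *germ* $[h]_\nu$ is the class of $h\restriction\nu$ modulo agreement on a final segment of $M\cap\nu$. Germs are ordered by eventual pointwise $\le$. As $\operatorname{cf}\nu>\omega$, countably many germs have a supremum, which is computed pointwise. We say that $[h]_\nu$ *avoids* a sequence of sets $S_\lambda$ if $h(\lambda)\notin S_\lambda$ for all sufficiently large $\lambda\in M\cap\nu$.

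**Construction 3.2.** We define preorders $P_\gamma$ by recursion, with generic filters $G_\gamma$. Coordinate $\lambda\in M$ will add a ladder system $s^\lambda$ with domain $S_\lambda$.

A condition in $P_\gamma$ is a function $p$ on an Easton subset of $(M\cup N)\cap\gamma$. For each $\xi\in\operatorname{dom}p$ we require that $p\restriction\xi\in P_\xi$, that $p(\xi)\in V_{\xi^*}$ is a $P_\xi$–name, and the following.

(i) If $\xi=\lambda\in M$, there is an ordinal $h^p(\lambda)<\lambda$ such that $p\restriction\lambda$ forces $p(\lambda)$ to be a flat condition of height $h^p(\lambda)$ in the poset $Q(\lambda)$ of $V[G_\lambda]$. We put $h^p(\lambda)=0$ for $\lambda\notin\operatorname{dom}p$.

(ii) If $\xi=\nu\in N$, then $p\restriction\nu$ forces that $p(\nu)$ is a set of germs $\le[h^p]_\nu$, each of which avoids $(S_\lambda)_{\lambda<\nu}$, and that it is closed under suprema of non–empty countable subsets.

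We let $p'\le p$ if $\operatorname{dom}p'\supseteq\operatorname{dom}p$ and, for each $\xi\in\operatorname{dom}p$, the condition $p'\restriction\xi$ extends $p\restriction\xi$ and forces the following:

(iii) if $\xi\in M$, then $p'(\xi)\le p(\xi)$;

(iv) if $\xi\in N$, then $p'(\xi)\supseteq p(\xi)$ and every germ in $p'(\xi)\setminus p(\xi)$ is $\ge[h^p]_\xi$.

Finally, $P=\bigcup_\gamma P_\gamma$.

If $q\le p\restriction\gamma$ in $P_\gamma$, let $q\wedge p$ agree with $q$ below $\gamma$ and with $p$ elsewhere. This is a common extension of $q$ and $p$, and for $\gamma\notin N$ it is their greatest lower bound. So $P_\gamma$ is a complete suborder of $P$. Also $|P_\gamma|\le\gamma^*$.

Requirement (i) presupposes that $\lambda$ is inaccessible in $V[G_\lambda]$. This is verified along with the recursion, since the next two lemmas hold for each $P_\eta$ in place of $P$, with the same proofs. In both of them $\rho$ is an infinite cardinal and $\gamma=\rho+1$. Note that all members of $M\cup N$ above $\rho$ are larger than $\rho^*$.

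Let $(p_i)_{i<\ell}$ be a decreasing chain of limit length $\ell\le\rho^*$ with $p_i\restriction\gamma$ constant, and put $h=\sup_i h^{p_i}$. Its *limit* $p$ has domain $\bigcup_i\operatorname{dom}p_i$ and agrees with $p_0$ below $\gamma$. Above $\gamma$, its values at $\lambda\in M$ and $\nu\in N$ are names for
$$\bigcup_ip_i(\lambda)\qquad\text{and}\qquad\{[h]_\nu\}\cup\bigcup_ip_i(\nu),$$
respectively. The chain is *continuous* if its terms at limit indices are the limits of the preceding terms.

**Lemma 3.3.** *The limit of such a continuous chain is a condition below all its terms. In particular, every decreasing $\omega$–sequence in $P$ has a lower bound.*

*Proof.* The domain is Easton since $\ell\le\rho^*$. We check the coordinates inductively. At $\lambda\in M$ we apply Lemma 2.3 in $V[G_\lambda]$; the height of the union is $h(\lambda)$.

Let $\nu\in N$. By flatness, $p\restriction\nu$ forces $h(\lambda)\notin S_\lambda$ for all $\lambda\in M\cap\nu$. So $[h]_\nu$ avoids these sets. Let $Y$ be a non–empty countable subset of $\bigcup_ip_i(\nu)$. If $Y$ is contained in one $p_i(\nu)$, then so is its supremum. Otherwise (iv) shows that $\sup Y\ge[h^{p_i}]_\nu$ for all large $i$. In this case $\operatorname{cf}\ell=\omega$, since inductively $P_\nu$ adds no $\omega$–sequences, and so $\sup Y=[h]_\nu$. This proves (ii), and (iv) is inherited from the chain. For the last assertion take $\rho=\omega$. □

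Consequently $P$ adds no $\omega$–sequences of elements of $V$. By a density argument, every countable subset of $G_\eta$ then has a lower bound in $G_\eta$.

**Lemma 3.4.** *Let $(D_i)_{i<\rho}$ be a sequence of dense open subclasses of $P$, and let $p\in P$. There is $p'\le p$ with $p'\restriction\gamma=p\restriction\gamma$ such that, for each $i$, the set $\{q\in P_\gamma\mid q\le p\restriction\gamma,\ q\wedge p'\in D_i\}$ is dense below $p\restriction\gamma$.*

*Proof.* Consider first one index $i$ and one $q\le p\restriction\gamma$. Choose $r\le q\wedge p$ in $D_i$. Define $p^+$ to agree with $p$ below $\gamma$ and to have the same domain as $r$ above $\gamma$. There, $p^+(\xi)$ names $r(\xi)$ if $r\restriction\gamma\in G_\gamma$. Otherwise it names $p(\xi)$, padded to height $h^r(\xi)$ if $\xi\in M$. A missing value $p(\xi)$ is read as the trivial condition if $\xi\in M$, and as $\emptyset$ if $\xi\in N$.

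By induction on $\xi\ge\gamma$, the function $p^+\restriction\xi$ is a condition below $p\restriction\xi$, and
$$(r\restriction\gamma)\wedge(p^+\restriction\xi)\le r\restriction\xi.$$
Indeed, a generic filter containing $p^+\restriction\xi$ and $r\restriction\gamma$ contains $r\restriction\xi$, and then the requirements at $\xi$ are those satisfied by $r$. If it does not contain $r\restriction\gamma$, they follow from those for $p$. In both cases the heights above $\gamma$ are given by $h^r$.

Thus $r\restriction\gamma\le q$ and $(r\restriction\gamma)\wedge p^+\in D_i$. There are at most $\rho^*$ pairs $(i,q)$. We treat them one after another, using Lemma 3.3 at limits. All choices can be made inside a sufficiently closed set $V_\beta$. □

**Proposition 3.5.** *Let $G$ be $P$–generic. Then $V[G]$ satisfies ZFC and has no new subsets of $\chi$. Each $\lambda\in M$ is inaccessible in $V[G]$, and $V_\lambda^{V[G]}\subseteq V[G_\lambda]$. Moreover, in $V[G]$ the system $s^\lambda$ is uniformizable and $S_\lambda$ is stationary.*

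*Proof.* Lemma 3.4 shows that $P$ is pretame. So the forcing theorem holds and ZFC without the power set axiom is preserved [13, Chapter 2]. The lemma also shows that every $\rho$–sequence of ordinals in $V[G]$ lies in $V[G_{\rho+1}]$. This gives the power set axiom. As $P_{\chi+1}$ is trivial, no subset of $\chi$ is added.

Let $\lambda\in M$. Then $P_\lambda=\bigcup_{\gamma<\lambda}P_\gamma$ has the $\lambda$–chain condition. To see this, let conditions $p_\iota$ $(\iota<\lambda)$ be given. Fodor's lemma yields inaccessible cardinals $\iota<\iota'$ with $p_\iota\restriction\iota=p_{\iota'}\restriction\iota'$ and $p_\iota\in P_{\iota'}$. Then $p_\iota\wedge p_{\iota'}$ is a common extension. So $\lambda$ is regular in $V[G_\lambda]$. It is a strong limit there by Lemma 3.4, and thus inaccessible.

Suppose that $p\restriction\lambda$ forces $\dot q$ to be a flat extension of $p(\lambda)$. By the chain condition the height of $\dot q$ is bounded by a fixed ordinal below $\lambda$. Padding $\dot q$ to that height and substituting it for $p(\lambda)$ gives an extension of $p$. Hence $V[G_{\lambda+1}]$ is a $Q(\lambda)$–generic extension of $V[G_\lambda]$. No $\lambda$–sequences of ordinals are added later. The remaining assertions now follow from Lemma 2.5 and Theorem 2.7. □

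We note two further density facts. By padding, and by inserting trivial values, any condition can be extended so that its domain contains a given Easton subset of $M\cup N$ and its height function dominates a given one. Also, for $\nu\in N$, any $p$ can be extended by adding $[h^p]_\nu$ to $p(\nu)$.

The next result is the main step.

**Proposition 3.6.** *Let $\theta,\theta'$ be inaccessible and let $j:V_\theta\to V_{\theta'}$ be elementary, with critical point $\kappa>\chi$ and $j(\kappa)>\theta$. Let $\gamma\in M$ with $\kappa<\gamma<\theta$, and let $q\in P_\gamma$. Then some $m\le q$ in $P_{j(\gamma)}$ forces $j[G_\gamma]\subseteq G_{j(\gamma)}$. So $m$ forces that $j$ extends to an elementary embedding $V_\theta[G_\gamma]\to V_{\theta'}[G_{j(\gamma)}]$.*

*Proof.* The construction is definable from $\chi$, so $j(P_\gamma)=P_{j(\gamma)}$. For $p\in P_\gamma$ we have $j(p)\restriction j(\kappa)=p\restriction\kappa$. The set
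$$E=\bigcup_{p\in P_\gamma}\operatorname{dom}j(p)\setminus j(\kappa)$$
is Easton, because $|P_\gamma|<j(\kappa)$. Let $m$ agree with $q$ below $j(\kappa)$ and have domain $E$ above. For $\xi\in E$, let $m(\xi)$ be a name for the union of
$$D_\xi=\{j(p)(\xi)^{G_\xi}\mid p\in G_\gamma,\ \xi\in\operatorname{dom}j(p)\}.$$
We prove by induction on $\xi\in[j(\kappa),j(\gamma)]$ that $m\restriction\xi$ is a condition and that
$$p\wedge(m\restriction\xi)\le j(p)\restriction\xi\qquad\text{for all }p\le q\text{ in }P_\gamma.\tag{$*$}$$
The case $\xi=j(\gamma)$ gives the proposition. The definitions are coordinatewise, so only the step from $\xi\in E$ to $\xi+1$ needs an argument. We work in $V[G_\xi]$, where $m\restriction\xi\in G_\xi$. By $(*)$ we have $j(p)\restriction\xi\in G_\xi$ for all $p\in G_\gamma$. Thus $D_\xi$ is countably directed, as $G_\gamma$ is.

Suppose that $\xi\in N$. Then the union of $D_\xi$ is closed under countable suprema, and its germs satisfy the other requirements in 3.2(ii). A germ of the union which is not in $j(p)(\xi)$ lies in $j(p')(\xi)$ for some $p'\le p$ in $G_\gamma$. Hence it is $\ge[h^{j(p)}]_\xi$, as 3.2(iv) demands.

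Suppose now that $\xi=\mu\in M$. By the first density fact, the supremum of the heights in $D_\mu$ is
$$\sup\{j(h^p)(\mu)\mid p\in P_\gamma\}<\mu,$$
which does not depend on the generic filter. By Lemma 2.3 it remains to show that the union $s^*$ of the ladder systems in $D_\mu$ is uniformizable in $V[G_\mu]$. We may assume that $s^*$ is not empty.

*Case 1: $\mu=j(\lambda)$ for some $\lambda$.* Here $j[G_\lambda]\subseteq G_\mu$, so $j$ extends to $V_\theta[G_\lambda]\to V_{\theta'}[G_\mu]$, and
$$s^*=\bigcup_{\alpha<\lambda}j(s^\lambda\restriction\alpha).$$
For $\delta<\lambda$ we have $j(\delta)\in\operatorname{dom}s^*$ exactly if $\delta\in S_\lambda$, and then $s^*_{j(\delta)}=j\circ s^\lambda_\delta$.

Let $c$ be a colouring of $s^*$. The colouring $\delta\mapsto c_{j(\delta)}$ of $s^\lambda$ lies in $V[G_{\lambda+1}]$, where some $f$ uniformizes it. Put $f^*(j(\alpha))=f(\alpha)$. This takes care of all ladders at points of $j[\lambda]$.

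The other ordinals below $\sup j[\lambda]$ are partitioned into the intervals
$$I_\alpha=\{\beta<j(\alpha)\mid j(\alpha')<\beta\text{ for all }\alpha'<\alpha\}\qquad(\alpha<\lambda).$$
If $I_\alpha$ is not empty, then $\alpha$ is a limit ordinal at which $j$ is discontinuous. So $\min I_\alpha=\sup j[\alpha]$ has uncountable cofinality. Therefore every $\delta\in I_\alpha\cap\operatorname{dom}s^*$ has a tail of its ladder in $I_\alpha$. The system $s^*\restriction j(\alpha)$ is part of a condition in $D_\mu$, hence uniformizable. On $I_\alpha$ let $f^*$ agree with a function which uniformizes $c$ on this system. Then $f^*$ uniformizes $c$ everywhere.

*Case 2: $\mu$ is not in the range of $j$.* Let $\nu\le\gamma$ be least with $j(\nu)>\mu$. Then $\nu$ is a limit ordinal and $j(\beta)<\mu$ for all $\beta<\nu$. So $j$ is discontinuous at $\nu$, and $\operatorname{cf}\nu>\omega$.

Since $s^*\ne\emptyset$, we have $j(h^p)(\mu)>0$ for some $p$. The support of $h^p$ must be unbounded in $\nu$. Hence $\nu$ is a limit point of $M$ which is not inaccessible. Thus $\nu\in N$ and $\nu<\gamma$.

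Let $\mathcal H$ be the union of the sets $p(\nu)^{G_\nu}$ for $p\in G_\gamma$. It is closed under countable suprema. The map
$$\pi([h]_\nu)=j(h\restriction\nu)(\mu)$$
is well defined because $\mu$ lies above $j[\nu]$. It preserves order and countable suprema. So $Z=\pi[\mathcal H]$ is closed under countable suprema. We check the other hypotheses of Lemma 2.1(i).

Every element of $Z$ is at most $j(h^p)(\mu)$ for some $p\in G_\gamma$, and this is the height of $j(p)(\mu)$. So $s^*\restriction\beta$ is uniformizable for $\beta\in Z$. By the second density fact, every member of $G_\gamma$ has an extension $p\in G_\gamma$ with $[h^p]_\nu\in\mathcal H$. Hence $\operatorname{dom}s^*\subseteq\sup Z$.

Finally let $[h]_\nu\in\mathcal H$ and $z=\pi([h]_\nu)$. There are $\beta<\nu$ and $p\in G_\gamma$ such that $p$ forces $h(\lambda)\notin S_\lambda$ for all $\lambda\in M\cap(\beta,\nu)$. Since $j(\beta)<\mu<j(\nu)$, elementarity shows that $j(p)$ forces $z\notin S_\mu$. If $p'\le p$, it follows that $j(p')\restriction\mu$ forces $z$ not to be in the domain of the ladder system of $j(p')(\mu)$. Otherwise we could choose $r\le j(p')\restriction\mu$ forcing the opposite, and $r\wedge j(p')$ would force $z\in S_\mu$. Applying this to all $p'\le p$ in $G_\gamma$ gives $z\notin\operatorname{dom}s^*$.

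So $Z$ is disjoint from $\operatorname{dom}s^*$, and $s^*$ is uniformizable by Lemma 2.1(i). □

*Proof of the Main Theorem.* A Mahlo cardinal of $V[G]$ is Mahlo in $V$. So Proposition 3.5 gives (b), and it also gives $U(\chi)$. Theorem 1.6 then yields (c), (d) and (e). We prove (a) by three density arguments.

Let $\kappa>\chi$ be extendible, let $q\in P$, and let $\eta>\kappa$. Choose $\gamma\in M$ above $\eta$ with $q\in P_\gamma$, and an inaccessible $\theta>\gamma$. There is an elementary $j:V_{\theta+1}\to V_{\theta'+1}$ with critical point $\kappa$ and $j(\kappa)>\theta$. By Propositions 3.6 and 3.5, some $m\le q$ forces that there is an elementary embedding $V_\eta^{V[G]}\to V_{j(\eta)}^{V[G]}$ with critical point $\kappa$ which sends $\kappa$ above $\eta$. Thus $\kappa$ remains extendible.

For supercompactness we use Magidor's characterization (see [19, Theorem 22.10] and its proof). A cardinal $\kappa$ is supercompact if and only if, for each $\eta>\kappa$, there are $\bar\eta<\kappa$ and an elementary $j:V_{\bar\eta}\to V_\eta$ which maps its critical point to $\kappa$. Moreover, finitely many given elements of $V_\eta$ can be put into the range.

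Let $\kappa>\chi$ be supercompact, and let $q$ and $\eta>\kappa$ be given. Choose $\gamma$ as before and an inaccessible $\theta'>\gamma$. Take such an embedding $j:V_{\theta+1}\to V_{\theta'+1}$ with $\chi,\eta,\gamma,q$ in its range. Its critical point is above $\chi$. Apply Proposition 3.6 to the preimages of $\gamma$ and $q$. The resulting $m$ forces $q\in G$, so it is compatible with $q$. It also forces that the required embedding into $V_\eta^{V[G]}$ exists. Thus $\kappa$ remains supercompact.

Finally assume VP in $V$. Let $C^{(n)}$ be the class of ordinals $\beta$ with $V_\beta\prec_{\Sigma_n}V$. By [1, §4], for each $n$ there are arbitrarily large $\kappa$ with the following property: for every $\beta>\kappa$ in $C^{(n)}$ there are $\beta'\in C^{(n)}$ and an elementary $j:V_\beta\to V_{\beta'}$ with critical point $\kappa$ and $j(\kappa)>\beta$.

Suppose that $p$ forces $\varphi(x,\dot z)$ to define a proper class of structures of signature $\dot\sigma$. Let $\psi(q,\dot A,\alpha)$ say that $q\in P$ forces "$\varphi(\dot A,\dot z)$ and $\dot A$ has rank at least $\alpha$". By the forcing theorem, $\psi$ is $\Sigma_n$ in the parameters $\chi$ and $\dot z$ for some $n\ge2$. Choose $\kappa$ as above with $\chi,\dot z,\dot\sigma\in V_\kappa$. Then choose $q\le p$ and $\dot A$ with $\psi(q,\dot A,\kappa)$.

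Take $\kappa<\gamma<\theta<\beta$ such that $\gamma\in M$ and $q,\dot A\in V_\gamma$, with $\theta$ inaccessible and $\beta\in C^{(n)}$. Let $j$ be as above. Then $\psi(j(q),j(\dot A),j(\kappa))$ holds. Apply Proposition 3.6 to $j\restriction V_\theta$ to obtain $m\le q$.

If $m\in G$, then $q,j(q)\in G$. So both $\dot A^G$ and $j(\dot A)^G$ belong to the given class. They are distinct, since their ranks are below $\gamma$ and at least $j(\kappa)$, respectively. The extension of $j$ fixes the signature pointwise, and hence embeds the first structure elementarily into the second. Thus VP holds in $V[G]$. □

Combining this with the theorem of Cox [3] quoted in the introduction, we obtain:

**Corollary 3.7.** *If ZFC + VP is consistent, then it neither proves nor refutes that every cotorsion theory of abelian groups is singly cogenerated. The same holds for the statement that the Whitehead theory is singly cogenerated.*

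We close with two limits on possible improvements. The first shows that a bound on $|C|$ is needed in (c). The second shows that the supercompact cardinals above $\chi$ in our model cannot be indestructible in the sense of Laver [20].

**Proposition 3.8.** *Let $\kappa$ be strongly compact.*

(i) *The group $\mathbb Z^{(\kappa)}$, which is not cotorsion, generates a singly cogenerated theory.*

(ii) *Suppose that $\kappa$ remains strongly compact after adding a Cohen subset to any regular cardinal above $\kappa$. Then every group $C$ with $|C|<\kappa$ generates a singly cogenerated theory.*

*Proof.* (i) If $\mathrm{Ext}(A,\mathbb Z^{(\kappa)})=0$, then all subgroups of $A$ of cardinality at most $\kappa$ are free. By strong compactness $A$ is free (see [6, Chapter II]). So the theory is cogenerated by $\mathbb Z$.

(ii) A system of equations over $C$ is solvable if all its subsystems of size less than $\kappa$ are: take the limit of partial solutions along a fine $\kappa$–complete ultrafilter. Hence $A\in{}^\perp C$ if and only if all subgroups of $A$ of cardinality less than $\kappa$ are in ${}^\perp C$.

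We show by induction on $\lambda=|A|>\kappa$ that each $A\in{}^\perp C$ is the union of a continuous chain whose factors lie in ${}^\perp C$ and have cardinality at most $\kappa$. By Eklof's lemma these factors then cogenerate the theory. For singular $\lambda$ this follows from Shelah's singular compactness theorem (see [18, Chapter 7]).

Let $\lambda$ be regular and let $(A_\delta)$ be a $\lambda$–filtration of $A$. It suffices to show that $T=\{\delta\mid A/A_\delta\notin{}^\perp C\}$ is not stationary. Suppose that it is. By the first paragraph we may thin out the filtration so that $\mathrm{Ext}(A_{\delta+1}/A_\delta,C)\ne0$ for $\delta\in T$. Adding a Cohen subset of $\lambda$ forces $\diamondsuit(T)$ and adds no sequences of length less than $\lambda$.

In the extension we thus have $\diamondsuit(T)$, while $\mathrm{Ext}(A_\delta,C)=0$ for all $\delta$ and $\mathrm{Ext}(A_{\delta+1}/A_\delta,C)\ne0$ for $\delta\in T$. These imply $\mathrm{Ext}(A,C)\ne0$ (see [6, §XII.1]). But all subgroups of $A$ of cardinality less than $\kappa$ are still in ${}^\perp C$, and $\kappa$ is still strongly compact. This is a contradiction. □

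## References

[1] J. Bagaria, $C^{(n)}$–cardinals, Arch. Math. Logic 51 (2012), 213–240.

[2] A. D. Brooke-Taylor, Indestructibility of Vopěnka's Principle, Arch. Math. Logic 50 (2011), 515–529.

[3] S. Cox, Salce's problem on cotorsion pairs is undecidable, arXiv:2103.06687.

[4] S. Cox, Vopěnka's Principle, Maximum Deconstructibility, and singly-generated torsion classes, arXiv:2412.19380.

[5] J. Cummings, M. Foreman and M. Magidor, Canonical structure in the universe of set theory: part two, Ann. Pure Appl. Logic 142 (2006), 55–75.

[6] P. C. Eklof and A. H. Mekler, Almost Free Modules, revised edition, North-Holland, 2002.

[7] P. C. Eklof and S. Shelah, On Whitehead modules, J. Algebra 142 (1991), 492–510.

[8] P. C. Eklof and S. Shelah, On the existence of precovers, Illinois J. Math. 47 (2003), 173–188.

[9] P. C. Eklof, S. Shelah and J. Trlifaj, On the cogeneration of cotorsion pairs, J. Algebra 277 (2004), 572–578.

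[10] P. C. Eklof and J. Trlifaj, Covers induced by Ext, J. Algebra 231 (2000), 640–651.

[11] P. C. Eklof and J. Trlifaj, How to make Ext vanish, Bull. London Math. Soc. 33 (2001), 41–51.

[12] M. Foreman and M. Magidor, Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$, Acta Math. 186 (2001), 271–300.

[13] S. D. Friedman, Fine Structure and Class Forcing, de Gruyter, 2000.

[14] M. Gitik and A. Rinot, The failure of diamond on a reflecting stationary set, Trans. Amer. Math. Soc. 364 (2012), 1771–1795.

[15] R. Göbel and R. Prelle, Solution of two problems on cotorsion abelian groups, Arch. Math. 31 (1978), 423–431.

[16] R. Göbel, S. Shelah and S. L. Wallutis, On the lattice of cotorsion theories, J. Algebra 238 (2001), 292–313.

[17] R. Göbel and J. Trlifaj, Cotilting and a hierarchy of almost cotorsion groups, J. Algebra 224 (2000), 110–122.

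[18] R. Göbel and J. Trlifaj, Approximations and Endomorphism Algebras of Modules, second edition, de Gruyter, 2012.

[19] A. Kanamori, The Higher Infinite, second edition, Springer, 2003.

[20] R. Laver, Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing, Israel J. Math. 29 (1978), 385–388.

[21] L. Salce, Cotorsion theories for abelian groups, Symposia Math. 23 (1979), 11–32.

[22] S. Shelah, Whitehead groups may be not free, even assuming CH, I, Israel J. Math. 28 (1977), 193–204.

[23] S. Shelah, Diamonds, Proc. Amer. Math. Soc. 138 (2010), 2151–2161.

[24] J. Šťovíček and J. Trlifaj, Generalized Hill lemma, Kaplansky theorem for cotorsion pairs and some applications, Rocky Mountain J. Math. 39 (2009), 305–324.
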